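# SEMIPARAMETRIC SPATIAL REGRESSION BY COMPARISON WITH INDEPENDENT SAMPLES

Claude

*Autonomous unpublished manuscript*

Marginal integration allows partially linear additive models to be fitted to lattice data at one-dimensional rates. The limit theory, due to Gao, Lu and Tjøstheim, relies on a blocking central limit theorem, high-order moment inequalities and uniform convergence rates. In this paper all three are replaced by one elementary inequality comparing a mixing field with an independent sample. Two examples show that the two main theorems of those authors are false as printed. We prove them with the missing terms restored, for all mixing rates and bandwidths originally allowed. The printed formulas follow under an orthogonality condition.

**1. Introduction.** On a lattice, even the regression of an observation on its nearest neighbors has too many arguments for ordinary smoothing. One remedy is to treat some regressors linearly and the others additively, and to estimate the additive components by marginal integration [12]. For independent data this has been studied in [3] and [7], among others.

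The theory for mixing random fields was given by Gao, Lu and Tjøstheim [8]. Their Theorem 3.1 asserts root-$N$ asymptotic normality of the linear coefficient, and their Theorem 3.2 asserts asymptotic normality of each nonparametric component. The proofs import a blocking central limit theorem from [11], a moment inequality of order $2r$ (see [9]) and uniform convergence rates, and then expand the estimators term by term. We know of no other proof in this setting.

Neither theorem can be proved exactly as printed. Two cross terms in (A.26) of [8] are declared to be $o_P(N^{-1/2})$ by the Cauchy–Schwarz inequality, which gives only $o_P(N^{-1/4})$. These terms can dominate the error. Moreover, the truncation built into the estimator can make it inconsistent in an additive model. We therefore prove corrected statements. They reduce to the printed ones under condition (3.1) below, which covers the additive case as it is interpreted in Remark 3.2 of [8]. The central limit theorem for marginal integration itself, (A.7) of [8], needs no correction.

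The proof has two ingredients. First, a smooth function of a sum over the field has nearly the same expectation as under independent sampling. The error obeys the usual bound for the off-diagonal part of the variance. Second, an integration by parts writes the estimator as an integral of a smooth function of such sums, with no random evaluation points left. The remainder can then be computed for independent data, where one may condition on the design. No blocks, couplings or densities at more than two sites are needed.

The comparison inequality has the shape of Newman's inequality for associated variables [15]. Its proof combines the telescoping of characteristic functions in Bardet, Doukhan, Lang and Ragache [1] with the ordering of sites by distance used by Dedecker [5] and El Machkouri [6]. Those papers prove central limit theorems for sums. Here the comparison also gives uniform convergence and controls the nonlinear remainder. The added variance terms are first-step corrections of the kind described by Newey [14].

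Section 2 defines the estimators and Section 3 states the results. Section 4 contains the counterexamples and Section 5 concludes. The proofs are in the Appendix.

**2. Notation and definition of estimators.** Let $\xi_s=(X_s,Y_s,Z_s)\in\mathbb R^p\times\mathbb R\times\mathbb R^q$, $s\in\mathbb Z^2$, be strictly stationary and observed on an $m\times n$ rectangle. Put $N=mn$ and write $\mathbb E_N$ for the sample mean. Limits are taken as $\min(m,n)\to\infty$. The estimators use centered data, so we may assume $EY=0$ and $EZ=0$. Let $(\beta,g)$ minimize $E[Y-Z^\top\beta-g(X)]^2$.

A *response* $V$ is a linear combination of $Y$ and the components of $Z$. Set
$$g_V(x)=E[V\mid X=x],\qquad e=V-g_V(X),\qquad \sigma_V^2(x)=E[e^2\mid X=x].$$
Vector responses are treated componentwise.

For a fixed coordinate $k$, write $x=(y,x')$ and $X=(X^{(k)},X')$. The densities of $X$, $X^{(k)}$ and $X'$ are $f$, $f_k$ and $f_{(-k)}$. Each $k$ has its own weight function $w(x')$, truncation point $L_k$ and bandwidths $b_1,\dots,b_p$. Put $h=h_k=b_k$, $b_\pi=\prod_l b_l$ and $1_k=1\{|X^{(k)}|\le L_k\}$. If $p=1$, then $w=1$ and integrals over $x'$ are omitted.

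*Step* 1. *Local linear smoothing.* Let $u_s=(X_s-x)/b$ coordinatewise, $\psi(u)=(1,u^\top)^\top\prod_lK(u_l)$, $\gamma=(1,0,\dots,0)^\top$ and $\bar V=\mathbb E_NV$. Define
$$U(x)=\frac1{Nb_\pi}\sum_s\psi(u_s)(1,u_s^\top),\qquad \hat g_V(x)=\gamma^\top U(x)^{-1}\frac1{Nb_\pi}\sum_s\psi(u_s)(V_s-\bar V).$$

*Step* 2. *Marginal integration.* Put
$$P_k^V(y)=E[w(X')g_V(y,X')],\qquad \hat P_k^V(y)=\mathbb E_N[w(X')\hat g_V(y,X')],$$
$$V^*=V-\sum_k1_kP_k^V(X^{(k)}),\qquad \hat V^*=V-\bar V-\sum_k1_k\hat P_k^V(X^{(k)}).$$

*Step* 3. *Least squares.* The estimators of [8] are
$$\hat\beta=(\mathbb E_N\hat Z^*\hat Z^{*\top})^{-1}\mathbb E_N\hat Z^*\hat Y^*,\qquad \hat{\hat P}_k=\hat P_k^Y-\hat\beta^\top\hat P_k^Z.$$
Let $B=EZ^*Z^{*\top}$, $R=Z^*(Y^*-Z^{*\top}\beta)$ and $\mu_\beta=B^{-1}ER$. Finally, put $\beta^*=\beta+\mu_\beta$ and $W=Y-Z^\top\beta^*$, so that $EZ^*W^*=0$.

**3. Asymptotic properties.** The following assumptions are in force for every $k$.

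ASSUMPTION 3.1. The strong mixing coefficient between two sets of sites $S,S'$ at distance $t$ is at most $\min(|S|,|S'|)\varphi(t)$, with $\varphi$ nonincreasing. For some $r\ge3$ and $\nu>4r-2$,
$$E|Y|^\nu+E|Z|^\nu<\infty,\qquad \varphi(t)^{1-2/\nu}=O(t^{-4r}).$$

ASSUMPTION 3.2. The subvectors of $(X_0,X_u)$ have densities bounded uniformly in $u\ne0$. The functions $f$, $f_{(-k)}$ and $\sigma_V^2$ are continuous, and each $g_V$ is twice continuously differentiable. The matrix $B$ is invertible.

ASSUMPTION 3.3. The weight $w$ is continuous with compact support, $Ew(X')=1$, and $f>0$ on $[-L_k,L_k]\times\operatorname{supp}w$. The kernel $K$ is a symmetric Lipschitz probability density with compact support.

ASSUMPTION 3.4. $Nb_\pi^{1+2/r}\to\infty$, $Nh^2\to\infty$, $Nh^5=O(1)$, and $b_l=o(h)$ for $l\ne k$.

REMARK 3.1. (i) The rate conditions are weaker than those of [8], where $\nu=\lambda r$. Assumption 3.3 of that paper forces $a>2r$, and summing its (3.5) over $T\le t\le2T$ gives $\varphi(t)^{1-2/\nu}=o(t^{-a-2r})$. Its Assumption 3.6 implies our Assumption 3.4.

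(ii) We have written out some regularity that [8] uses without listing it. Its Appendix applies the moment and smoothness conditions to $Z$ as well as $Y$, and the density conditions to $X^{(k)}$ and $X'$. It also uses continuity of the densities and conditional variances; see Lemmas A.3 and A.5, (A.15) and (A.20) there. We read its "continuity condition" on $K$ as holding on the whole line. Kernels that jump at the edge of their support are not covered.

Let $\mu_2=\int u^2K(u)\,du$ and $d_k(x)=w(x')f_{(-k)}(x')/f(x)$, with $d_k=0$ where $w=0$. As in [8], put
$$\operatorname{bias}_k^V(y)=\tfrac12h_k^2\mu_2E[w(X')\partial_y^2g_V(y,X')],\qquad \operatorname{var}_k^V(y)=\int K^2\int(\sigma_V^2d_k^2f)(y,x')\,dx'.$$
The corrections are expressed through
$$\rho_k^\zeta(y)=E[\zeta\mid X^{(k)}=y]\,f_k(y)\,1\{|y|\le L_k\},$$
where $\zeta$ is a function of $\xi$. Define
$$\phi_k(\zeta,V)=\int\rho_k^\zeta(y)\{w(X')g_V(y,X')-P_k^V(y)-V\}\,dy+\rho_k^\zeta(X^{(k)})d_k(X)e,$$
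$$\phi(\zeta,V)=(E\zeta)V+\sum_k\phi_k(\zeta,V),\qquad R^*=Z^*W^*-\phi(Z^*,W)-\phi(W^*,Z),$$
$$\operatorname{bias}_\beta=-B^{-1}\sum_k\int\big(\rho_k^{Z^*}\operatorname{bias}_k^W+\rho_k^{W^*}\operatorname{bias}_k^Z\big)\,dy.$$
All corrections vanish if
$$ER=0,\qquad E[Z^*\mid X^{(k)}]=0,\qquad E[Y^*-Z^{*\top}\beta\mid X^{(k)}]=0\quad\text{for all }k.\tag{3.1}$$
Remark 3.2 of [8] takes additivity to mean that $g(X)$ and $E[Z\mid X]$ equal their additive projections. Then $Z^*=Z-E[Z\mid X]$ and $Y^*-Z^{*\top}\beta=Y-Z^\top\beta-g(X)$, so (3.1) follows from the normal equations for $(\beta,g)$.

THEOREM 3.1. *Under Assumptions 3.1–3.4 there are random vectors $D_N=\operatorname{bias}_\beta+o_P(\max_kh_k^2)$ such that*
$$\sqrt N(\hat\beta-\beta-\mu_\beta-D_N)\xrightarrow{D}\mathcal N\Big(0,\;B^{-1}\sum_{u\in\mathbb Z^2}E[R_0^*R_u^{*\top}]\,B^{-1}\Big).$$
*If* (3.1) *holds, then $\mu_\beta=0$, $D_N=0$ and $R^*=R$, which gives Theorem 3.1 of* [8].

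THEOREM 3.2. *Let Assumptions 3.1–3.4 hold and let $|y|\le L_k$.*

(i) *For every response $V$,*
$$\sqrt{Nh_k}\,\{\hat P_k^V(y)-P_k^V(y)-\operatorname{bias}_k^V(y)\}\xrightarrow{D}\mathcal N(0,\operatorname{var}_k^V(y)).$$

(ii) *For the final estimator,*
$$\sqrt{Nh_k}\,\{\hat{\hat P}_k(y)-P_k^W(y)-\operatorname{bias}_k^W(y)+\operatorname{bias}_\beta^\top P_k^Z(y)\}\xrightarrow{D}\mathcal N(0,\operatorname{var}_k^W(y)).$$
*If* (3.1) *holds, then $g_W=g$ and $\operatorname{bias}_\beta=0$, which gives* (3.12) *of* [8].

REMARK 3.2. If also $g(x)=\sum_lg_l(x_l)$, then $P_k^W$ equals $g_k$ up to a constant and $\operatorname{bias}_k^W=\frac12h_k^2\mu_2g_k''$. This gives (3.13) of [8], with $g_k$ identified up to that constant as in Section 2 there.

**4. Two illustrative examples.** In both examples the sites are independent, and $\eta$, $\eta'$ and the coordinates of $X$ are independent standard normal variables. We take $h_k=N^{-1/5}$ and $b_l=N^{-3/10}$ for $l\neq k$. All assumptions of [8] hold with its own choice $r=3$, $\lambda=4$, $a=31$. In both examples $\beta=0$ and $g$ is additive.

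*Truncation.* Let $p=q=1$, $Y=\sin X+\eta$ and $Z=\sin X+\eta'$. Then $Y^*-\eta=Z^*-\eta'=1\{|X|>L_1\}\sin X$. With $t=E[\sin^2X;|X|>L_1]>0$, we obtain $\hat\beta\to\beta^*=t/(1+t)\ne\beta$ in probability. Hence $\hat{\hat P}_1(y)\to(1-\beta^*)\sin y$, whereas Theorem 3.2 of [8] gives the limit $\sin y$.

*Smoothing bias.* Let $p=2$ and $q=1$, and use the same even weight $w$ for both coordinates. Let $g_1\ne0$ be smooth, odd and supported in $(-L_1,L_1)$. Let $v$ be smooth with compact support, with $vw=0$ and $Ev(X^{(2)})=1$. Put
$$Y=g_1(X^{(1)})+\eta,\qquad Z=g_1(X^{(1)})+g_1''(X^{(1)})v(X^{(2)})+\eta'.$$
Then $P_1^Y=P_1^Z=g_1$ and $P_2^Y=P_2^Z=0$. Thus $Y^*=\eta$ and $\mu_\beta=0$, and truncation plays no part. However, $E[Z^*\mid X^{(1)}]=g_1''(X^{(1)})$, so Theorem 3.1 gives
$$N^{2/5}\hat\beta\xrightarrow{P}-c,\qquad c=\mu_2E[g_1''(X^{(1)})^2]/(2B)>0.$$
Therefore $\sqrt N(\hat\beta-\beta-\mu_\beta)\to-\infty$ in probability, contrary to (3.7) of [8]. The limit law in (3.12) of [8], for $k=1$, has mean $cg_1(y)$ instead of zero.

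**5. Conclusion.** Spatial dependence enters the nonlinear part of the analysis only through Lemma A.1. The printed limit laws hold under (3.1), and in general they require the corrections in Theorems 3.1 and 3.2. We have not considered the extension to higher-order kernels that is stated without proof in [8].

## APPENDIX: PROOFS OF THEOREMS 3.1 AND 3.2

Constants $C,c>0$ do not depend on $N$ or on the evaluation points. We write $E^\circ$ and $P^\circ$ for expectation and probability when the $\xi_s$ are independent, with the same marginal law. Besides Lyapunov's theorem, three classical results are used.

- *Davydov's inequality* ([4]; [10], Corollary A.2). If $\zeta,\zeta'$ have strong mixing coefficient $\alpha$ and $t>2$, then $|\operatorname{Cov}(\zeta,\zeta')|\le C\alpha^{1-2/t}\|\zeta\|_t\|\zeta'\|_t$.
- *The Fuk–Nagaev inequality* ([13], Corollary 1.8). For independent centered $\zeta_s$, with constants depending only on $\nu$,
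$$P\Big(\Big|\sum\zeta_s\Big|>t\Big)\le Ct^{-\nu}\sum E|\zeta_s|^\nu+2\exp\Big(-ct^2\Big/\sum E\zeta_s^2\Big).$$
- *Bolthausen's theorem* [2]. For a stationary field with the mixing bound of Assumption 3.1, let $\zeta=\zeta(\xi)\in L^{\nu/2}$ be fixed and centered, and let $\sum_tt\varphi(t)^{1-4/\nu}<\infty$. Then $\sqrt N\,\mathbb E_N\zeta\xrightarrow{D}\mathcal N(0,\sum_uE\zeta_0\zeta_u^\top)$.

The last summability condition holds because $\nu>10$ gives $\varphi(t)^{1-4/\nu}=O(t^{-3r})$. With Davydov's inequality it also gives
$$\operatorname{Var}(\mathbb E_N\zeta)\le C\|\zeta\|_{\nu/2}^2/N.\tag{A.1}$$

**A.1. Technical lemmas.**

LEMMA A.1. *Let $a_s=a(\xi_s)$ be random vectors in $L^\nu$, let $\Xi=\sum_s(a_s-Ea_s)$, and put*
$$\Lambda=N\sum_{u\ne0}\min\big\{E|a_0||a_u|+(E|a_0|)^2,\ |u|^{-4r}\|a_0\|_\nu^2\big\}.$$
*Then*
$$|Ee^{it^\top\Xi}-E^\circ e^{it^\top\Xi}|\le C|t|^2\Lambda.$$
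*Consequently, $|E\Phi(\Xi)-E^\circ\Phi(\Xi)|\le C\Lambda$ for $\Phi(v)=|v|^2$ and for $\Phi\in C_c^\infty$. In the latter case $C$ depends on $\Phi$ only through its support and bounds on finitely many derivatives.*

PROOF. Put $\eta_s=e^{it^\top a_s}$ and order the sites in any way. By telescoping,
$$\Big|E\prod_s\eta_s-\prod_sE\eta_s\Big|\le\sum_s\Big|\operatorname{Cov}\Big(\eta_s-1,\prod_{u<s}\eta_u-1\Big)\Big|.$$
Fix $s$ and list its predecessors $u_1,u_2,\dots$ by nondecreasing distance from $s$. Then
$$\prod_j\eta_{u_j}-1=\sum_j(\eta_{u_j}-1)\prod_{l>j}\eta_{u_l}.$$
The $j$th term has modulus at most $|t||a_{u_j}|$, and it depends only on sites at distance at least $|u_j-s|$ from $s$. Also $|\eta_s-1|\le|t||a_s|$. Their covariance is therefore at most $|t|^2\{E|a_s||a_{u_j}|+(E|a_0|)^2\}$ in modulus. By Davydov's inequality it is also at most $C|t|^2|u_j-s|^{-4r}\|a_0\|_\nu^2$. Summing proves the first claim.

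For $\Phi(v)=|v|^2$, compare second-order terms at $t=0$. For $\Phi\in C_c^\infty$, integrate against the Fourier transform of $\Phi$. $\square$

Fix $k$ from now on, and set
$$\theta=2-2\Big(1-\frac2\nu\Big)\Big(1-\frac1{2r}\Big),\qquad\kappa=Nb_\pi,\qquad\Gamma=N^{-1}b_\pi^{-\theta},\qquad\epsilon=\kappa^{-1/2}\log N.$$
Since $\nu>4r-2$, we have $0<\theta<2/r$. For large $N$, Assumption 3.4 gives $N^{-r/(r+2)}\le b_\pi\le CN^{-1/5}$ and $\Gamma/b_\pi\le b_\pi^{2/r-\theta}$. As $r\ge3$ and $\nu>2r+4$, it follows that
$$\kappa^{\nu/2}\ge N^2,\qquad\epsilon\to0,\qquad\Gamma=o(b_\pi),\qquad\Gamma=o(N^{-1/2}),\qquad\epsilon^2\Gamma=o(N^{-1}).\tag{A.2}$$

Let $\tilde X$ be one of $X$, $X'$ and $X^{(k)}$, and let $\pi\ge b_\pi$ be the product of its bandwidths. A *local average of size $\pi$* is a variable $\pi^{-1}\mathbb E_N[F(X)\zeta]$, where $|F|\le C$, $\|\zeta\|_\nu\le C$, and $F(X)$ vanishes unless $\tilde X$ lies in a given set of volume at most $C\pi$. We call it *regular* if $E[F(X)^2\zeta^2]\le C\pi$. This holds when $\zeta=1$. It also holds when $\zeta=e$ and $F$ is supported in a fixed compact set.

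LEMMA A.2. *Let $\Xi$ be a vector of a fixed number of centered local averages, of sizes at least $\pi\ge b_\pi$. Then $\Lambda\le CN^{-1}\pi^{-\theta}\le C\Gamma$. If the averages are regular, then under both $E$ and $E^\circ$,*
$$E[|\Xi|^2;|\Xi|>\epsilon]\le C\Gamma.\tag{A.3}$$

PROOF. We have $\|a_0\|_\nu\le C/(N\pi)$. Hölder's inequality and the density bounds give
$$E|a_0||a_u|+(E|a_0|)^2\le C(N\pi)^{-2}\delta,\qquad\delta=\pi^{2-4/\nu}.$$
The bound on $\Lambda$ follows from $\sum_{u\neq0}\min(\delta,|u|^{-4r})\le C\delta^{1-1/(2r)}$.

For regular averages, the Fuk–Nagaev inequality gives $P^\circ(|\Xi|>t)\le CN(\kappa t)^{-\nu}+Ce^{-c\kappa t^2}$. Integrating and using (A.2),
$$E^\circ[|\Xi|^2;|\Xi|>\epsilon/2]\le C\epsilon^2\big(N\kappa^{-\nu/2}+e^{-c\log^2N}\big)\le C/N\le C\Gamma.$$
Let $\chi$ be smooth, with values in $[0,1]$, equal to $1$ for $|v|\le1$ and to $0$ for $|v|\ge2$. Apply Lemma A.1 to $2\Xi/\epsilon$ with the functions $|v|^2$ and $|v|^2\chi(v)$. The expectation of $|\Xi|^2\{1-\chi(2\Xi/\epsilon)\}$ then differs by at most $C\Gamma$ between $E$ and $E^\circ$. This proves (A.3). $\square$

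Choose a compact neighborhood $G=[-L,L]\times G'$ of $[-L_k,L_k]\times\operatorname{supp}w$ on which $f>0$.

LEMMA A.3. *For every continuous $F$ with compact support,*
$$\sup_{x\in G}\Big|\kappa^{-1}\sum_sF(u_s)-f(x)\int F\Big|\xrightarrow{P}0.$$
*Moreover, fix $M$. With probability tending to one, every box with sides $Mb_l$ centered at a point of the projection of $G$ contains at most $CN\pi$ of the points $\tilde X_s$.*

PROOF. Fix $\delta>0$ and partition the space of $\tilde X$ into cells with sides $\delta b_l$. Only $O(1/b_\pi)$ cells meet a given bounded set. The histogram height on a cell is a regular local average. By (A.3), it differs from its mean by more than $\delta$ with probability at most $C_\delta\Gamma=o(b_\pi)$. Hence, with probability tending to one, all these heights are within $\delta$ of their means. The second assertion follows. For the first, approximate the sum by a Riemann sum over the cells, use uniform continuity of $F$ and $f$, and let $\delta\to0$. $\square$

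In particular, $U$ and $EU$ converge uniformly on $G$ to $f\operatorname{diag}(1,\mu_2,\dots,\mu_2)$, the former in probability. We work on an event $\Omega_N$, of probability tending to one, on which the box counts are bounded as in Lemma A.3 and $U(x)$, $x\in G$, lies in a fixed compact set of invertible matrices.

**A.2. Proofs of Theorems 3.1 and 3.2.** Fix a response $V$ and put $\Delta=\hat P_k^V-P_k^V$. For a Lipschitz function $F$ of $y$, write $\dot F$ for its derivative and
$$\|F\|_h^2=\int_{-L}^L(F^2+h^2\dot F^2)\,dy.$$
Let $\tau_s(x)=g_V(X_s)-g_V(x)-\nabla g_V(x)^\top(X_s-x)$, and define
$$S(x)=\kappa^{-1}\sum_s\psi(u_s)e_s,\qquad S_\tau(x)=\kappa^{-1}\sum_s\psi(u_s)\tau_s(x).$$
Local linear smoothing reproduces affine functions. Hence $\Delta=\Delta_1+\Delta_2+T$, where
$$\begin{aligned}
\Delta_1(y)&=\mathbb E_N[w(X')g_V(y,X')]-P_k^V(y)-\bar V\,\mathbb E_Nw(X'),\\
\Delta_2(y)&=\mathbb E_N[w(X')(\gamma^\top U^{-1}S_\tau)(y,X')],\\
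T(y)&=\mathbb E_N[w(X')(\gamma^\top U^{-1}S)(y,X')].
\end{aligned}$$

By (A.1), both $\Delta_1(y)$ and $\|\Delta_1\|_h$ are $O_P(N^{-1/2})$.

For $u_s$ in the support of $\psi$, Taylor's formula and $b_l=o(h)$ give, uniformly on $G$,
$$\tau_s=\tfrac12h^2u_{s,k}^2\,\partial_y^2g_V(x)+o(h^2),\qquad h\,\partial_y\tau_s=O(h^2).$$
Now $\int\psi(u)u_k^2\,du=\mu_2\gamma$. Also, the sample mean of $w(X')\partial_y^2g_V(y,X')$ converges uniformly in $y$, by (A.1) and equicontinuity. Lemma A.3 therefore yields
$$\sup_{|y|\le L}|\Delta_2-\operatorname{bias}_k^V|=o_P(h^2),\qquad\|\Delta_2\|_h=O_P(h^2).\tag{A.4}$$

It remains to compare $T$ with the linear statistic
$$T_0(y)=\int w(x')f_{(-k)}(x')\,\{\gamma^\top(EU)^{-1}S\}(y,x')\,dx'.$$
Put $\ell_0=1_{[0,1]}$ and $\ell_1(t)=(1-t)\ell_0(t)$. For a Lipschitz function of one variable, integrating the derivative of $(z-x+b)F(z)$ over $[x-b,x]$ gives
$$F(x)=\frac1b\int\Big\{\ell_0\Big(\frac{x-z}b\Big)F(z)+\ell_1\Big(\frac{x-z}b\Big)b\dot F(z)\Big\}\,dz.\tag{A.5}$$

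LEMMA A.4. *For $|y|\le L_k$ and $\rho\in L^2[-L_k,L_k]$,*
$$T(y)-T_0(y)=o_P((Nh)^{-1/2}),\qquad\int\rho\,(T-T_0)\,dy=o_P(N^{-1/2}),\qquad\|T\|_h=o_P(N^{-1/4}).$$

PROOF. *Step* 1. *Removing the random evaluation points.* For a set $J$ of coordinates, let $D_J=\prod_{l\in J}b_l\,\partial/\partial z_l$. Applying (A.5) in each coordinate of $x'$ gives, with $z=(y,z')$,
$$T(y)=\sum_{J\not\ni k}\int_{G'}q_J(z')\,D_J(\gamma^\top U^{-1}S)(z)\,dz',$$
$$q_J(z')=\frac h{b_\pi}\,\mathbb E_N\Big[w(X')\prod_{l\ne k}\ell_{1\{l\in J\}}\Big(\frac{X^{(l)}-z_l}{b_l}\Big)\Big].$$
Each coordinate is differentiated at most once, and the kernel is a product. Thus only $K$ and its bounded derivative occur.

Let $A(z)$ list the $q_J$ and the entries of all $D_JU$, and let $\mathbf S(z)$ list the entries of all $D_JS$. Here we include the sets $J$ that contain $k$. These are regular local averages, $A$ depends only on the design, and $E\mathbf S=0$. By the product rule,
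$$T(y)=\int_{G'}\Psi(A(z))^\top\mathbf S(z)\,dz',\tag{A.6}$$
where $\Psi$ is a fixed polynomial in $A$ and $U^{-1}$. On $\Omega_N$, both $A$ and $EA$ lie in a fixed compact set on which $U$ is invertible. We may therefore replace $\Psi$ by a function in $C_c^\infty$, keeping (A.6) valid on $\Omega_N$.

The same computation with $E$ and $EU$ in place of $\mathbb E_N$ and $U$ shows that $T_0$ is (A.6) with $EA$ in place of $A$. For almost every $y$, the derivative $h\dot T(y)$ also has the form (A.6), with another $\Psi$.

*Step* 2. *Cutting off large deviations.* Put $\Xi=(A-EA,\mathbf S)$ and $H=\Psi(A)-\Psi(EA)$, so that $|H|\le C\min(1,|A-EA|)$. Write $H^\top\mathbf S=Q+\tilde Q$, where
$$Q=H^\top\mathbf S\;\chi\Big(\frac{A-EA}\epsilon\Big)\chi\Big(\frac{\mathbf S}\epsilon\Big).$$
Then $|\tilde Q|+\tilde Q^2\le C|\Xi|^21\{|\Xi|>\epsilon\}$, and (A.3) gives
$$E|\tilde Q|+E\tilde Q^2\le C\Gamma.\tag{A.7}$$

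*Step* 3. *Passing to independent data.* We have $Q(z)=\epsilon^2\Phi_z(\Xi(z)/\epsilon)$, with
$$\Phi_z(v_1,v_2)=\epsilon^{-1}\{\Psi(EA(z)+\epsilon v_1)-\Psi(EA(z))\}^\top v_2\,\chi(v_1)\chi(v_2).$$
These functions have a common compact support, and their derivatives of each order are uniformly bounded. Lemmas A.1 and A.2, applied to $(\Xi(z),\Xi(\tilde z))/\epsilon$, give
$$|EQ(z)Q(\tilde z)-E^\circ Q(z)Q(\tilde z)|\le C\epsilon^4\cdot\Gamma/\epsilon^2=C\epsilon^2\Gamma.$$
Let $\lambda$ be either a point mass in $[-L,L]$ or the measure $\rho(y)\,dy$, and put $I=\iint Q\,dz'\,\lambda(dy)$. It follows that $EI^2\le E^\circ I^2+C\epsilon^2\Gamma$.

Dropping the factor $\chi(\mathbf S/\epsilon)$ changes $Q$ by at most $C\epsilon|\Xi|1\{|\Xi|>\epsilon\}$. By (A.3), this change has mean square at most $C\epsilon^2\Gamma$. Without that factor, $I$ becomes $N^{-1}\sum_sc_se_s$. The coefficients $c_s$ depend only on the design, vanish unless $X_s$ lies in a fixed compact set, and satisfy
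$$|c_s|\le C\epsilon h^{-1}|\lambda|\big([X_s^{(k)}-Ch,\,X_s^{(k)}+Ch]\big).$$
Under $E^\circ$, the $e_s$ are independent and centered given the design, and $\sigma_V^2$ is bounded on compact sets. Thus the mean square of this sum is at most $CN^{-2}\sum_sE^\circ c_s^2$. Since $f_k$ is bounded, we obtain
$$EI^2\le C\epsilon^2(v_N+\Gamma),\tag{A.8}$$
where $v_N=(Nh)^{-1}$ for a point mass. For $\rho\,dy$, Jensen's inequality gives the same bound with $v_N=N^{-1}$.

*Step* 4. *Conclusion.* By (A.2), (A.7) and (A.8), $\int(T-T_0)\,d\lambda=o_P(v_N^{1/2})$. This gives the first two assertions.

Finally, $\int\Psi(EA)^\top\mathbf S\,dz'$ is a centered regular local average of size $h$. By Lemmas A.1 and A.2, its mean square is at most $C\{(Nh)^{-1}+\Gamma\}$. Combining this with (A.7) and (A.8), for both choices of $\Psi$, gives
$$E[T(y)^2+h^2\dot T(y)^2;\Omega_N]\le C\{(Nh)^{-1}+\Gamma\}=o(N^{-1/2})$$
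for almost every $y$. Integration proves the third assertion. $\square$

We also need the form of $T_0$. Change variables in its defining integral and use $\gamma^\top(EU)^{-1}\to\gamma^\top/f$. This gives
$$T_0(y)=h^{-1}\mathbb E_N[\omega_y(X)e],\qquad\omega_y(x)=K\Big(\frac{x_k-y}h\Big)\{d_k(x)+o(1)\},\tag{A.9}$$
uniformly in $x$ and $|y|\le L_k$. The function $\omega_y$ is deterministic and supported in $G$.

LEMMA A.5. *Let $\zeta=\zeta(\xi)\in L^\nu$ and $\rho=\rho_k^\zeta$. Then $\mathbb E_N[1_k\Delta(X^{(k)})^2]=o_P(N^{-1/2})$, and*
$$\mathbb E_N[\zeta1_k\Delta(X^{(k)})]=\mathbb E_N\phi_k(\zeta,V)+\int\rho\Delta_2\,dy+o_P(N^{-1/2}).$$

PROOF. By the bounds above, $\|\Delta\|_h=o_P(N^{-1/4})$. Identity (A.5) gives
$$\mathbb E_N[\zeta1_k\Delta(X^{(k)})]=\int(q_0\Delta+q_1h\dot\Delta)\,dy,\qquad q_j(y)=\frac1h\mathbb E_N\Big[\zeta1_k\,\ell_j\Big(\frac{X^{(k)}-y}h\Big)\Big].$$
When $\zeta=1$, the $q_j$ are bounded on $\Omega_N$. The same identity for $\Delta^2$ then bounds $\mathbb E_N[1_k\Delta^2]$ by $C\|\Delta\|_h^2$, which proves the first claim.

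For general $\zeta$, replacing $q_j$ by $Eq_j$ turns the integral into $\int\rho\Delta\,dy$. By Lemmas A.1 and A.2,
$$\int\operatorname{Var}q_j\,dy\le E\zeta^2/(Nh)+C\Gamma=o(N^{-1/2}).$$
By the Cauchy–Schwarz inequality, the replacement costs $o_P(N^{-1/4})\|\Delta\|_h=o_P(N^{-1/2})$.

Since $\bar V(\mathbb E_Nw-1)=O_P(N^{-1})$, the integral $\int\rho\Delta_1$ is the sample mean of the first term of $\phi_k$, up to $O_P(N^{-1})$. By Lemma A.4, $\int\rho T=\int\rho T_0+o_P(N^{-1/2})$.

Because $f_k$ is bounded, $\rho\in L^\nu(dy)$. Hence (A.9) and the convergence of approximate identities show that $h^{-1}\int\rho(y)\omega_y(X)\,dy\to\rho(X^{(k)})d_k(X)$ in $L^\nu$. The difference, multiplied by $e$, is centered and tends to zero in $L^{\nu/2}$. By (A.1), $\int\rho T_0$ is the sample mean of the second term of $\phi_k$, up to $o_P(N^{-1/2})$. $\square$

PROOF OF THEOREM 3.1. Write $\Delta_k^V$ and $\Delta_{2,k}^V$ to show the dependence on $k$ and $V$, and put
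$$\delta^V=V^*-\hat V^*=\bar V+\sum_k1_k\Delta_k^V(X^{(k)}).$$
Lemma A.5 and (A.1) give $\mathbb E_N|\delta^V|^2=o_P(N^{-1/2})$ and
$$\mathbb E_N[\zeta\delta^V]=\mathbb E_N\phi(\zeta,V)+\sum_k\int\rho_k^\zeta\Delta_{2,k}^V\,dy+o_P(N^{-1/2}).$$
In particular, $\hat B=\mathbb E_N\hat Z^*\hat Z^{*\top}\to B$ in probability. By linearity in the response,
$$\hat B(\hat\beta-\beta^*)=\mathbb E_N[(Z^*-\delta^Z)(W^*-\delta^W)]=\mathbb E_NR^*+\hat BD_N+o_P(N^{-1/2}),$$
where
$$D_N=-\hat B^{-1}\sum_k\int\big(\rho_k^{Z^*}\Delta_{2,k}^W+\rho_k^{W^*}\Delta_{2,k}^Z\big)\,dy.$$
By (A.4), $D_N=\operatorname{bias}_\beta+o_P(\max_kh_k^2)$. The variable $R^*$ is centered and belongs to $L^{\nu/2}$, so Bolthausen's theorem gives the limit law.

Under (3.1), $\beta^*=\beta$, and the means $EZ^*$, $EW^*$ and all the functions $\rho_k^{Z^*}$, $\rho_k^{W^*}$ vanish. Thus $D_N=0$ and $R^*=R$. $\square$

PROOF OF THEOREM 3.2. By (A.4), Lemma A.4 and $Nh^5=O(1)$,
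$$\sqrt{Nh}\,\{\Delta(y)-\operatorname{bias}_k^V(y)\}=\sqrt{Nh}\,T_0(y)+o_P(1).$$
By (A.9), $T_0(y)$ is a centered local average of size $h$. Lemma A.2 shows that $\sqrt{Nh}\,T_0(y)$ has $\Lambda\le Ch^{1-\theta}\to0$. By Lemma A.1, it suffices to find its limit law for independent data.

For independent data its variance is $h^{-1}E[\omega_y(X)^2e^2]\to\operatorname{var}_k^V(y)$. The $\nu$th absolute moments of its summands add up to at most $CN(Nh)^{-\nu/2}\to0$. Lyapunov's theorem proves (i).

For (ii), write
$$\hat{\hat P}_k(y)=\hat P_k^W(y)-(\hat\beta-\beta^*)^\top\hat P_k^Z(y).$$
Part (i) applies to $W$, and it also gives $\hat P_k^Z(y)\to P_k^Z(y)$ in probability. Every $h_l$ is $O(N^{-1/5})$, so $\operatorname{bias}_\beta=O(N^{-2/5})$, and Theorem 3.1 gives $\hat\beta-\beta^*=\operatorname{bias}_\beta+o_P(N^{-2/5})$. Since $\sqrt{Nh_k}=O(N^{2/5})$, assertion (ii) follows. $\square$
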